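\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\core}{\mathfrak{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\done}[1]{\hfill$\square$ (#1)\medskip}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.} }

\begin{document}
\setcounter{section}{-1}

\begin{center}
{\Large\bf A universal weasel from reflecting extenders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

The weasel $K^c$ of Steel \cite{CMIP} is built below a measurable cardinal, and the measure is used to prove that it is universal. Jensen \cite{NFS} reduced this hypothesis to an inaccessible cardinal, and Schindler \cite{Sch} removed it. The journal account is by Mitchell and Schindler \cite{MS}. Jensen \cite{RE} found a second construction, by robust extenders, which underlies \cite{JS}. This note gives a simpler proof of Schindler's theorem.

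\begin{thm}\label{main}
{\rm (ZFC)} If no inner model has a Woodin cardinal, then a universal weasel exists. It may be taken to be definable without parameters and iterable for trees of every set length.
\end{thm}

As in \cite{Sch}, universality is a schema about coiterations of length $OR+1$; see \ref{universal}.

The proof in \cite{Sch} has two laborious parts. The first is iterability. It is written out there for nondropping trees of length $\omega$, and the general case means redoing the enlargement construction of \cite{MaSt} and \cite[\S 9]{CMIP}. The second is universality. It needs a class-sized commuting system of embeddings, and then the induction of \cite[Lemma 11.4]{FSIT}, which rests on iterability for bicephali and pseudo-premice.

We shorten both parts. Our background condition says that countable sequences can be moved below the critical point without changing their $\Sigma_1$ type. The type records that the earlier models of a tree are realizable, so no sequence of background models has to be carried along, and no model has to be countably closed. Trees of any countable length, with drops, are handled by one induction with two clauses. For universality we pull a single premouse back from the other side of the coiteration. It inherits the initial segment condition, so bicephali and pseudo-premice do not appear. The commuting system is replaced by reflection at one cardinal.

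Several ideas are borrowed. Preservation of $\Sigma_1$ types is the idea of Jensen's robustness \cite{RE}, and is close to the certificates of \cite{Sch,MS}. The descending chain of models, the rank of a realization, and the function $n(\alpha)$ in \ref{marks} come from Martin and Steel \cite{MaSt}; our unmarked steps correspond to their notion of survival. Extending subsets of $\kappa$ along the winning branch is Jensen's idea, as used in \cite{Sch}. The type III difficulty in \ref{res} was discovered by Schlutzenberg \cite{Res}, who also announced that condensation repairs it.

We quote basic fine structure and the usual passage from branch existence to iterability (\ref{standard}). Neither depends on the background condition. We make no claim about weak covering.

\section{$K^c$ exists and is iterable.}

Premice are those of \cite{FSIT}, in the corrected form of \cite{Out}. We write $P|\alpha$ for the level of $P$ of height $\alpha$, and $P\|\alpha$ for its passive part. Embeddings and projecta refer to $\core_0(P)$, which is the squash if $P$ has type III. For active $Q$, let $D(Q)$ be the universe of $\core_0(Q)$ and $\lambda(Q)$ its height. Weak $k$-embeddings are required to have their set of parameters cofinal in $\rho_k$; they preserve cardinals.

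A \emph{construction} is a sequence $(N_\xi)$ of premice with $N_0=V_\omega$ and with passive lower limits at limit stages, such that $N_{\xi+1}$ comes from $M_\xi=\core_\omega(N_\xi)$ either by rudimentary closure or, if $M_\xi$ is passive, by adding a top extender. We use two standard properties of constructions \cite[\S\S 11, 12]{FSIT}.

\begin{itemize}
\item[(C1)] If $S\lhd N_\xi$ and $\rho_\omega(S)$ is a cardinal of $N_\xi$, then $S=M_\eta$ for some $\eta<\xi$.
\item[(C2)] If the construction has length $OR$ and limit $W$, and $\gamma$ is a successor cardinal of $W$, then $W|\gamma=M_\xi$ for some $\xi$ with $N_{\xi+1}$ passive.
\end{itemize}

Say that a premouse $K$ \emph{condenses} if the following holds. Let $S\lhd K$, let $\tau<\rho_{n+1}(S)$ be a cardinal of $K$, and let $H$ be the collapsed $r\Sigma_{n+1}$ hull in $S$ of $\tau$ and a parameter. If $H$ is $(n+1)$-sound and $\rho_{n+1}(H)=\tau<\rho_n(H)$, then $H\lhd S$. This property is first order. Iterable weasels have it, by the condensation theorem \cite[\S 1.2]{FS}.

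\begin{defn}
For an $\omega$-sequence $s$, let $\tau(s)$ be the least limit ordinal $\tau$ with $\ran(s)\subset V_\tau$. The \emph{trace} of $s$ is $(V_{\tau(s)},s)$. Its \emph{type} $\tp(s)$ is the set of pairs $(\varphi,z)$ such that $\varphi$ is $\Sigma_1$, $z\subset\omega$, and $\varphi(V_{\tau(s)},s,z)$ holds.
\end{defn}

By L\"owenheim--Skolem, a true $\Sigma_1$ statement about the trace has a transitive witness coded by a subset of $V_{\tau(s)}$. Hence:

\begin{itemize}
\item[(A)] Transitive models of ZFC$^-$ which have the same $V_{\tau+\omega}$, as an element, compute the same type for every $s$ with $\tau(s)\le\tau$.
\end{itemize}

\begin{defn}\label{refl}
Let $N$ be an active premouse, with top extender $F$ and critical point $\kappa$. We call $N$ \emph{reflecting} if

{\rm (a)} $N|\kappa$ condenses and has no Woodin cardinal, and

{\rm (b)} for every $s\colon\omega\to D(N)$ and every countable family $\mathcal{A}\subset N$ of subsets of $N|\kappa$, there is $\bar s\colon\omega\to N|\kappa$ with $\tp(\bar s)=\tp(s)$ and
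\[ \bar s(n)\in A\iff s(n)\in i_F(A)\qquad(n<\omega,\ A\in\mathcal{A}). \]
A construction is \emph{reflecting} if all its active stages are.
\end{defn}

We build $K^c$ by the following rule. If $M_\xi$ is the passive part of some ordinal definable reflecting premouse, then $N_{\xi+1}$ is the least such premouse in the canonical wellorder of $OD$. Otherwise we take the rudimentary closure. By (a), all stages are $1$-small.

Let $P$ be countable and $k$-sound, $k<\omega$. A \emph{realization} of $(P,k)$ is a weak $k$-embedding $\sigma\colon P\to\core_k(N_\xi)$, together with its \emph{stage} $\xi$. Order the pairs $(S,n)$ with $S\unlhd P$ lexicographically. A realization $\sigma'$ of $(S,n)\le(P,k)$ \emph{descends from} $\sigma$ if either $S\lhd P$ and $\sigma'$ has a smaller stage, or $S=P$, the stage is the same, and $\sigma'$ is $\sigma$ followed by the core embedding.

The next lemma is the resurrection of \cite[\S 12]{FSIT}. Its proof is explicit, so it is absolute to transitive models of ZFC$^-$.

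\begin{lemma}\label{res}
Let $\sigma$ realize $(P,k)$ in a reflecting construction, and let $Q\unlhd P$ be active. There is a canonical realization $\sigma^Q$ of $(Q,0)$ with the following property. Let $\mu\le\lambda(Q)$ be a cardinal or the height of $Q$. Let $(S,n)\le(P,k)$ be largest such that $\rho_m(S')\ge\mu$ whenever $(Q,0)\le(S',m)\le(S,n)$. Then some realization of $(S,n)$ descends from $\sigma$ and agrees with $\sigma^Q$ on $Q\|\mu$.
\end{lemma}

\pf We use induction on $(\xi,k)$, where $\xi$ is the stage of $\sigma$. If $(P,k)=(Q,0)$, put $\sigma^Q=\sigma$. Otherwise we find an ordinal $\rho$, a pair $(Q,0)\le(P',k')<(P,k)$, and a realization $\sigma'$ of $(P',k')$ which descends from $\sigma$ and agrees with it on $P\|\rho$. For every $\mu$ we shall have either $(S,n)\le(P',k')$, or else $(S,n)=(P,k)$ and $\mu\le\rho$. Then $\sigma^Q=(\sigma')^Q$ is as required.

If $k>0$, take $(P',k')=(P,k-1)$ and $\rho=\rho_k(P)$, and let $\sigma'$ be $\sigma$ followed by the core embedding.

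Let $k=0$ and $N=N_\xi$. Let $\rho$ be the least $\rho_\omega(S')$ for $Q\unlhd S'\lhd P$; it is a cardinal of $P$. Let $P'$ be the first such level with projectum $\rho$, and let $k'$ be least with $\rho_{k'+1}(P')=\rho$. It suffices to find $H\lhd N$ such that $\rho_\omega(H)\ge\sup\sigma''\rho$ is a cardinal of $N$, and a weak $k'$-embedding $P'\to H$ which agrees with $\sigma$ on $P\|\rho$. Indeed, $H=M_\eta$ for a least $\eta<\xi$ by (C1), and we follow our map by the core embedding into $\core_{k'}(N_\eta)$.

If $P'\in\mathrm{dom}(\sigma)$, take $H=\sigma(P')$. Otherwise $P$ has type III and $\rho=\lambda(P)$. Extend $\sigma$ to the shift map $\psi$ between the ultrapowers of $P$ and $N$ by their top extenders. If $\psi(\rho)\le\lambda(N)$, then $H=\psi(P')$ works by coherence. If not, then $\rho$ is a limit cardinal, and $\tau=\sup\sigma''\rho\le\lambda(N)$ is a cardinal of $N$. There are two cases.

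If $\rho_0(P')=\rho$, then $P'$ has type III. Let $H$ be the premouse given by the top extender of $\psi(P')$ restricted to $\tau$. It is a level of $\psi(P')$ by the initial segment condition, and $\sigma$ maps $\core_0(P')$ cofinally into $\core_0(H)$.

If $\rho_0(P')>\rho$, let $H$ be the collapsed $r\Sigma_{k'+1}$ hull in $\psi(P')$ of $\tau$ and $\psi(p_{k'+1}(P'))$. As $P'$ is sound, the hull includes $\psi''\core_0(P')$. In particular it contains $\psi(\rho)$ and the solidity witnesses. So $H$ is $(k'+1)$-sound, $\rho_{k'+1}(H)=\tau<\rho_{k'}(H)$, and $\psi$ induces an $r\Sigma_{k'+1}$-elementary map $P'\to H$. By \ref{refl}(a) and \L o\'s's theorem, $H\lhd\psi(P')$.

In both cases $\rho_\omega(H)=\tau\le\lambda(N)$, so $H\lhd N$ by coherence. \done{\ref{res}}

Now fix a putative $k$-maximal iteration tree $\cT$ of countable length $\theta$, with countable models $P_\alpha$, extenders $E_\alpha$ and embeddings $i_{\alpha\beta}$.

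\begin{lemma}\label{marks}
One can mark certain successor ordinals below $\theta$ so that the following hold. Call $(\alpha,\beta]$ \emph{sealed} if every unmarked successor in it has $T$-predecessor $>\alpha$.

{\rm (1)} Each $[0,\beta]_T$ has only finitely many marked nodes, and none if $\beta+1=\theta$.

{\rm (2)} If $\gamma+1$ is unmarked and has $T$-predecessor $\delta$, then $(\delta,\gamma]$ is sealed.

{\rm (3)} If $\theta$ is a limit, there are $0=\alpha_0<\alpha_1<\cdots$ with every $(\alpha_l,\alpha_{l+1}]$ sealed.
\end{lemma}

\pf Fix an injection $e\colon\theta\to\omega$, with $e(\theta-1)=0$ if $\theta$ is a successor and $e(0)=0$ otherwise. Put $n(\alpha)=\min\{e(\beta):\alpha\le_T\beta\}$. Leave $\gamma+1$, with $T$-predecessor $\delta$, unmarked just in case
\[ n(\gamma+1)=n(\delta)<n(\xi)\quad\text{for all }\xi\in(\delta,\gamma]. \]

(1) Let $\beta<\theta$ be a limit. Along $[0,\beta)_T$ the function $n$ is nondecreasing and bounded, so it has an eventual value $m$. The set $\{\xi:n(\xi)\le m\}$ is a finite union of closed sets $[0,\eta]_T$, each of which either contains $\beta$ or meets $\beta$ in a bounded set. So for large $\xi<\beta$ we have $n(\xi)\le m$ iff $\xi<_T\beta$, and a tail of $[0,\beta)_T$ is unmarked. Thus marks never accumulate on any $[0,\beta]_T$. If $\beta+1=\theta$, then $n$ vanishes exactly on $[0,\beta]_T$, so this branch is unmarked.

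For the rest, note that an unmarked $\xi+1>\alpha$ with $T$-predecessor $\le\alpha$ has $n(\xi+1)\le n(\alpha)$. Taking $\alpha=\delta$ gives (2). For (3), let $\alpha_{l+1}$ minimize $e$ on $(\alpha_l,\theta)$, so that $n(\xi)>n(\alpha_l)$ for all $\xi>\alpha_l$. \done{\ref{marks}}

Models of $\cT$ are always realized at their degree in $\cT$. For $\alpha\le_T\beta$, a realization $\sigma'$ of $P_\beta$ \emph{continues} a realization $\sigma$ of $P_\alpha$ if either $(\alpha,\beta]_T$ drops in model and $\sigma'$ has a smaller stage, or it does not drop in model and $\sigma'\circ i_{\alpha\beta}$ descends from $\sigma$. This relation is transitive, and it makes sense for direct limits along branches as well. In an infinite chain of continuations the stage and the degree stabilize. So the branch determined by the chain drops only finitely often, and its direct limit has a realization which continues all members of the chain.

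\begin{lemma}\label{branch}
Let $\sigma_0$ realize $P_0$ in a reflecting construction. Then $\sigma_0$ is continued by a realization either of the last model of $\cT$, or of the direct limit along a maximal branch of $\cT$.
\end{lemma}

\pf Assume that the second alternative fails. Put $Q_\alpha=P_\alpha|\lh(E_\alpha)$ and $D_\alpha=D(Q_\alpha)$. Fix a marking as in \ref{marks}, enumerations of the sets $D_\alpha$, and a real coding these and $\cT$. Maps with domain $D_\alpha$ are thereby $\omega$-sequences.

Recall that the $T$-predecessor of $\gamma+1$ is the least $\delta$ with $\mathrm{crit}(E_\gamma)<\lambda(Q_\delta)$. Recall also that for $\xi<\alpha$, $\lambda(Q_\xi)$ is a cardinal of $P_\alpha$ and is at most $\rho_{\deg(\alpha)}(P_\alpha)$. For $\sigma$ realizing $P_\alpha$ put
\[ s_\xi(\sigma)=\sigma\rest D_\xi\quad(\xi<\alpha),\qquad s_\alpha(\sigma)=\sigma^{Q_\alpha}\quad(\text{if }\alpha+1<\theta). \]
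By \ref{res}, these maps extend one another.

Given a construction $\CC$ of set length, let $\zeta$ be the least limit ordinal above its rank. For realizations in $\CC$, write $\sigma'\prec\sigma$ if $\sigma'$ continues $\sigma$ across an interval $(\alpha,\beta]_T$ which contains a marked node. Where $\prec$ is wellfounded, put
\[ r(\sigma)=\sup\bigl(\{\zeta\}\cup\{r(\sigma')+1:\sigma'\prec\sigma\}\bigr). \]
Continuing a realization does not raise $r$, and continuing it across a mark lowers $r$. A branch with infinitely many marks is maximal by \ref{marks}(1), so $r(\sigma_0)$ is defined.

By recursion on $\alpha$, call $w=(R,\CC,\sigma)$ an \emph{$\alpha$-world} if:
\begin{itemize}
\item[(i)] $R$ is a transitive model of ZFC$^-$ containing $\CC$, $\sigma$ and our real.
\item[(ii)] In $R$, $\CC$ is a reflecting construction, $\sigma$ realizes $P_\alpha$ in it, and $r(\sigma)$ and $V_{r(\sigma)}$ exist.
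\item[(iii)] For each $\xi<\alpha$, $R$ contains a $\xi$-world which agrees with $w$ at $\xi$.
\end{itemize}
Here two worlds \emph{agree at $\xi$} if their maps $s_\xi$ have the same trace, each trace being computed in its own world. They then agree below $\xi$ too. Call $w$ \emph{fresh} if $V_{r(\sigma)+1}$ exists in $R$.

These notions are $\Delta_1$. So the existence of a world, or of a fresh world, with a given trace at $\xi$ is a $\Sigma_1$ statement about that trace and a real.

If $w$ is fresh and $\alpha+1<\theta$, then (iii) also holds for $\xi=\alpha$. To see this, replace $R$ by $H(|V_{r(\sigma)}|^+)^R$, which is an element of $R$. By (A), the result is again an $\alpha$-world.

\claim{1} Let $\delta$ be the $T$-predecessor of $\gamma+1$. Let $w=(R,\CC,\sigma)$ be a $\delta$-world and $v=(R^v,\CC^v,\sigma^v)$ a fresh $\gamma$-world, and let them agree at $\delta$. Then some $\sigma'$ continuing $\sigma$ makes $w'=(R,\CC,\sigma')$ a $(\gamma+1)$-world which agrees with $w$ below $\delta$. It is fresh if $w$ is fresh or $\gamma+1$ is marked. Moreover, $s_\gamma(\sigma')$ has the same trace in $R$ and $R^v$, and in $R^v$ it has the type of $s_\gamma(\sigma^v)$.

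\medskip\pf Let $\kappa_\gamma=\mathrm{crit}(E_\gamma)$. The map $s=s_\gamma(\sigma^v)$ sends $Q_\gamma$ into an active stage $N$ of $\CC^v$, with top extender $F$ and critical point $\kappa=s(\kappa_\gamma)$. Apply \ref{refl}(b) in $R^v$ to $s$ and the sets $s(A)$, for $A\subset Q_\gamma|\kappa_\gamma$ in $D_\gamma$. We get $\bar s\colon D_\gamma\to N|\kappa$ of the same type as $s$, such that for $x\in D_\gamma$,
\[ x\in i_{E_\gamma}(A)\iff s(x)\in i_F(s(A))\iff\bar s(x)\in s(A). \]
Since $\kappa_\gamma\in D_\delta$, agreement at $\delta$ implies that $R$ and $R^v$ have the same $V_{\kappa+\omega}$. So $\bar s\in R$, and by (A) it has the same trace and type in both models.

Let $i\colon P^*\to P_{\gamma+1}$ be the ultrapower map and $n$ its degree. By $k$-maximality, $(P^*,n)$ is the pair which \ref{res} associates to $Q_\delta\unlhd P_\delta$ and $\mu=(\kappa_\gamma^+)^{Q_\delta}$. So $R$ contains a realization $\sigma^*$ of $(P^*,n)$ which descends from $\sigma$ and agrees with $s_\delta(\sigma)$, hence with $s$, on $Q_\delta\|\mu$. For $x\in D_\gamma$, and for the functions $f$ on $P^*|\kappa_\gamma$ which form the ultrapower, put
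\[ \sigma'(i(f)(x))=\sigma^*(f)(\bar s(x)). \]
The map $\bar s$ respects finite tuples, because it has the type of $s$. If $\varphi$ is $r\Sigma_n$ and $A=\{u:P^*\models\varphi(f(u))\}$, then
\[ P_{\gamma+1}\models\varphi(i(f)(x))\iff x\in i_{E_\gamma}(A)\iff\bar s(x)\in\sigma^*(A), \]
and the last condition says that $\varphi(\sigma^*(f)(\bar s(x)))$ holds in the target of $\sigma^*$. Thus $\sigma'$ is well defined and $r\Sigma_n$-elementary, $\sigma'\circ i=\sigma^*$, and $\sigma'\rest D_\gamma=\bar s$. As $i$ is an $n$-embedding, $\sigma'$ is a weak $n$-embedding: its set of parameters is the $i$-image of the one for $\sigma^*$.

So $\sigma'$ continues $\sigma$. This gives (ii) and the assertion about freshness. For $\xi<\delta$ we have $D_\xi\subset P^*|\kappa_\gamma$, so $\sigma'$ and $\sigma$ agree on $D_\xi$.

It remains to check (iii). Let $\xi\le\gamma$. As $v$ is fresh, $R^v$ contains a $\xi$-world whose trace at $\xi$ is that of $s\rest D_\xi$. This fact is recorded in the type of $s$. So it holds of $\bar s$ in $R^v$, and hence in $R$. \done{Claim 1}

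\claim{2} If $v$ is a fresh $\gamma$-world and $\gamma+1$ is marked, then $R^v$ contains a fresh $(\gamma+1)$-world which agrees with $v$ at $\gamma$.

\medskip\pf Let $\delta$ be the $T$-predecessor of $\gamma+1$, and take a $\delta$-world $w\in R^v$ which agrees with $v$ at $\delta$. Claim 1 gives a fresh $(\gamma+1)$-world $w'\in R^v$. So $R^v$ satisfies that some fresh $(\gamma+1)$-world has, at $\gamma$, the trace of $s_\gamma(\sigma')$. By equality of types, it satisfies the same about $s_\gamma(\sigma^v)$. \done{Claim 2}

\claim{3} Let $\alpha<\beta<\theta$, and let $w=(R,\CC,\sigma)$ be a fresh $\alpha$-world.
\begin{itemize}
\item[(I)] If $\alpha<_T\beta$ and $(\alpha,\beta]_T$ is unmarked, then some $\sigma'$ continuing $\sigma$ makes $(R,\CC,\sigma')$ a fresh $\beta$-world which agrees with $w$ below $\alpha$.
\item[(II)] If $(\alpha,\beta]$ is sealed, then $R$ contains a fresh $\beta$-world which agrees with $w$ at $\alpha$.
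\end{itemize}

\pf We use induction on $\beta$, for all $\alpha$ and $w$, proving (I) first. A step across an empty interval is understood to leave the world unchanged.

(I) Let $\beta=\gamma+1$ have $T$-predecessor $\delta$. Use (I) to go from $\alpha$ to a fresh $\delta$-world $w_1$. By \ref{marks}(2), we may use (II) to go from $w_1$ to a fresh $\gamma$-world $v$. Now apply Claim 1 to $w_1$ and $v$.

Let $\beta$ be a limit. Working in $R$, choose $\alpha=\beta_0<_T\beta_1<_T\cdots$ cofinal in $[0,\beta)_T$, and use (I) repeatedly to choose realizations $\sigma=\pi_0,\pi_1,\dots$ of the models $P_{\beta_l}$. Their limit $\sigma'\in R$ continues all of them, so $r(\sigma')\le r(\sigma)$. For $\xi<\beta_l$, all later $\pi_{l'}$ agree with $\pi_l$ on $D_\xi$, and the later embeddings along the branch fix $D_\xi$ pointwise. So $\sigma'$ agrees with $\pi_l$ on $D_\xi$. This gives (iii) and the required agreement.

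(II) The first node of $[0,\beta]_T$ above $\alpha$ is a successor with $T$-predecessor $\le\alpha$, so it is marked. Let $\gamma+1>\alpha$ be the last marked node of $[0,\beta]_T$. Go from $\alpha$ to $\gamma$ by (II), then to $\gamma+1$ by Claim 2, and then to $\beta$ by (I). Each step preserves the trace at $\alpha$, and the resulting world belongs to $R$. \done{Claim 3}

A large $H_\chi$, together with a set-length part of the given construction and $\sigma_0$, is a fresh $0$-world. If $\theta$ were a limit, (II) and \ref{marks}(3) would give models $R_0\ni R_1\ni\cdots$. So $\cT$ has a last model, and (I) and \ref{marks}(1) provide its realization. \done{\ref{branch}}

The conclusion of \ref{branch} is that of Steel's branch existence theorem. We quote its standard consequence; see \cite[\S\S 6, 8, 11, 12]{FSIT}, \cite[\S 2]{CMIP} and \cite[\S 6.2]{Out}.

\begin{fact}\label{standard}
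Assume that no inner model has a Woodin cardinal. Suppose that a construction has $1$-small stages, and that the conclusion of \ref{branch} holds for all realizations in it and all countable putative $k$-maximal trees. Then every stage has an $\omega$th core. If the construction has length $OR$, then its limit is a weasel which is iterable for trees of every set length.
\end{fact}

That deduction uses the background condition only through branch existence. It identifies branches by their $Q$-structures, which here are levels of $L[M(\cT)]$, and reflects a failure of iterability to a countable tree. Iterability for single $k$-maximal trees suffices for solidity, universality of the standard parameter, and condensation \cite{FS}.

So, under the hypothesis of \ref{main}, $K^c$ exists, is iterable for trees of every set length, and condenses.

\section{No premouse iterates past $K^c$.}

\begin{defn}\label{universal}
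A weasel $W$ is \emph{universal} if the following holds for every coiteration $(\cT,\cU)$ of $W$ with a premouse $M$, by padded trees of length $OR+1$. The premouse $M$ is a weasel, $[0,OR]_U$ does not drop, $i^\cU_{0,OR}$ maps ordinals to ordinals, and $M^\cU_{OR}\unlhd M^\cT_{OR}$.
\end{defn}

Here $\cT$ is the tree on $W$, and all classes are definable from a set. The last relation is printed in reverse in \cite{Sch}; the intended direction is that of \cite[Definition 4.3]{ALI}.

\begin{thm}\label{univ}
If no inner model has a Woodin cardinal, then $K^c$ is universal.
\end{thm}

\pf Put $W=K^c$, and let $(\cT,\cU)$ be as in \ref{universal}, definable from $z$. Let $b=[0,OR)_T$ and $c=[0,OR)_U$. Let $W'$ be the weasel formed by the lined-up parts of the models.

Say that a side \emph{overflows} if some ordinal in a model on its main branch, past the last drop, has unboundedly large images along that branch. A side whose late models are sets must overflow, since its critical points are unbounded and lie below images of the ordinals of one set. So if $\cU$ does not overflow, the conclusion holds with $M^\cU_{OR}=W'$. Suppose that $\cU$ overflows. We shall find an ordinal definable reflecting premouse which contradicts (C2).

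We apply reflection to finitely many formulas, none of which depends on $\kappa$ below. Let $m$ be so large that they are all $\Sigma_m$, and choose $\kappa$ with
\[ z\in V_\kappa\prec_{\Sigma_{m+1}}V,\qquad\mathrm{cf}(\kappa)=\omega_1. \]
Then:
\begin{itemize}
\item[(R)] A class of ordinals which contains $\kappa$, and is $\Sigma_m$ in parameters from $V_\kappa$, is unbounded.
\end{itemize}
Also $\kappa\in b\cap c$, and $\kappa$ is past all drops. On either branch, extenders used before $\kappa$ have length $<\kappa$, and those used later have critical point $\ge\kappa$.

The image in $M^\cU_\kappa$ of an overflowing ordinal is at least $\kappa$. So $\kappa=i^\cU_{\xi\kappa}(y)$ for some $\xi,y<\kappa$. By (R), $i^\cU_{\xi\lambda}(y)=\lambda$ for some $\lambda>\kappa$. Hence $\kappa$ is the critical point of an extender $E$ used on $c$. Let $Q=(W'\|\lh(E),E)$ and $\nu=\nu(E)$. Then $Q$ is a premouse, and $\lh(E)=(\nu^+)^{W'}$.

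Let $C$ be the class of those $\lambda\in c$ for which $i^\cU_{\xi\lambda}(y)=\lambda$ is the critical point of the next extender on $c$. By (R), $C$ is unbounded. For $X\subset W'|\kappa$ in $W'$, put
\[ j(X)=\bigcup\{i^\cU_{\kappa\lambda}(X):\kappa<\lambda\in C\}. \]
Then $j(X)\cap V_\kappa=X$, and $j(X)$ agrees with $i_E(X)$ on $D(Q)$. The set $X$ has a preimage in $V_\kappa$ under some $i^\cU_{\xi'\kappa}$ with $\xi'<\kappa$. So the class $j(X)$ is uniformly definable from a parameter in $V_\kappa$.

\claim{1} No extender used on $b$ has critical point $\kappa$.

\medskip\pf Suppose $H$ does. Let $X\subset[\kappa]^n$ belong to $W'$, and take $\beta<\kappa$ with $X\in\ran(i^\cT_{\beta\kappa})$. By (R), there are arbitrarily large $\lambda\in b$ such that $Y\cap V_\lambda=j(X)\cap V_\lambda$ for some $Y\in\ran(i^\cT_{\beta\lambda})$. Write $Y=i^\cT_{\kappa\lambda}(Y')$. Then $Y'\cap[\kappa]^n=X$, so $i^\cT_{\kappa\lambda}(X)=Y\cap[i^\cT_{\kappa\lambda}(\kappa)]^n$. Thus $H$ and $E$ agree up to the smaller of their natural lengths. This cannot happen in a coiteration. \done{Claim 1}

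If $\cT$ overflowed, the argument which produced $E$ would contradict Claim 1. So $b$ does not drop, and we have an elementary $i=i^\cT_{0,OR}\colon W\to W'$. We need two properties of $i$.

\begin{itemize}
\item[(1)] $i$ is continuous at a regular cardinal $\delta$ of $W$, unless for some $\alpha\in b$ the ordinal $i^\cT_{0\alpha}(\delta)=\sup i^\cT_{0\alpha}{}''\delta$ is the critical point of the next extender on $b$. In particular, $i$ is continuous at successor cardinals.
\item[(2)] $i^{-1}[Y]\in W$ for all $Y\in W'$.
\end{itemize}
For (1), consider the first discontinuity along $b$. Property (2) holds for each ultrapower along $b$: the extender is close to the weasel to which it is applied \cite[\S 6]{FSIT}, so its measures belong to that weasel. The property passes to compositions and direct limits.

We have $i''\kappa\subset\kappa$, and $\kappa$ is inaccessible in $W'$. So $\kappa$ is regular in $W$, since $i$ would carry a singularization of $\kappa$ to one in $W'$. By (1) and Claim 1, $i(\kappa)=\kappa$. In particular $W\cap V_\kappa=W|\kappa$. By continuity at $(\kappa^+)^W$, every subset of $W'|\kappa$ in $W'$ is a section of some $i(A)$, with $A\subset W|\kappa$ in $W$.

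For such $A$, put $A^*=i^{-1}[j(i(A))]$. Then $A^*\cap V_\kappa=A$.

\claim{2} For every $u\in W$ we have $A^*\cap u\in W$ and $i(A^*\cap u)=j(i(A))\cap i(u)$. Moreover, the relation $x\in A^*$ is definable from $\kappa$ alone.

\medskip\pf The class of $\lambda$ with $j(i(A))\cap V_\lambda\in\ran(i)$ contains $\kappa$, so it is unbounded. This gives the first assertion. Next, $A^*$ is $\Sigma_m$ in a parameter from $V_\kappa$. Any two such classes which agree on $V_\kappa$ are equal, so $A^*$ is the only one which meets $V_\kappa$ in $A$. \done{Claim 2}

Let $E'$ be the class extender over $W'$ given by $X\mapsto j(X)$, and $F$ the one over $W$ given by $A\mapsto A^*$. Thus $E'$ extends $E\rest\lambda(Q)$. For $\eta<(\kappa^+)^W$, code the subsets of $W|\kappa$ in $W|\eta$ into a single $A$. Claim 2 then shows that $i$ maps the fragment of $F\rest\beta$ on $W|\eta$ to the fragment of $E'\rest i(\beta)$ on $W'|i(\eta)$. With continuity at $(\kappa^+)^W$ and (2), we obtain:
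\begin{itemize}
\item[(3)] If $F\rest\beta\in W$, then $i(F\rest\beta)=E'\rest i(\beta)$. If $i''\beta\subset\beta'$ and $E'\rest\beta'\in W'$, then $F\rest\beta\in W$.
\end{itemize}

\claim{3} $\ran(i)\cap D(Q)$ is a $\Sigma_1$-elementary substructure of $\core_0(Q)$.

\medskip\pf It suffices to show that this set is cofinal, contains the constants of $Q$, and is closed under intersection with the top predicate.

Let $\vartheta$ be least with $E'\rest\vartheta\notin W'$. As $E$ collapses $\lh(E)$, we have $\vartheta\le\nu$. Let $\bar\vartheta$ be least with $i(\bar\vartheta)\ge\vartheta$. By the first part of (3), $F\rest\bar\vartheta\notin W$. By the second part, $i''\bar\vartheta$ is therefore contained in no ordinal below $\vartheta$. Also by (3), $E'\rest i(\beta)\in\ran(i)$ for all $\beta<\bar\vartheta$.

If $Q$ has type III, then $\vartheta=\nu$ by the initial segment condition, and we are done.

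If $Q$ has type I, then $\nu=(\kappa^+)^{W'}\in\ran(i)$. Suppose $Q$ has type II. If $E\rest(\nu-1)\in W'$, then $\vartheta=\nu$. If not, the initial segment condition implies that $E\rest(\nu-1)$ is equivalent to a type Z segment $E\rest(\eta+1)$, where $E\rest\eta\in W'$. In that case $\vartheta=\eta+1$, and the remaining generator $\nu-1$ is the successor of $\eta$ in $\Ult(W',E\rest\eta)$. Either way $\vartheta$ is a successor, so $\vartheta-1$ and $E\rest(\vartheta-1)$ lie in $\ran(i)$. From them one defines in $W'$ both $\nu$ and the longest proper initial segment of $E$ not of type Z. So all constants of $Q$ lie in $\ran(i)$.

For types I and II it follows that $\lh(E)=(\nu^+)^{W'}=i(\gamma)$, for a successor cardinal $\gamma$ of $W$. By (1), $i''\gamma$ is cofinal in $\lh(E)$. Each bounded piece of the amenable predicate for $E$ is computed from $\nu$ and a fragment of $E'$, which we may take in $\ran(i)$. This gives the required closure. \done{Claim 3}

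Being a premouse of a given type passes down to $\Sigma_1$-elementary substructures of $\core_0$ \cite[\S\S 2, 3]{FSIT}. So the substructure of Claim 3 collapses to $\core_0(\bar Q)$ for a premouse $\bar Q$. Its top extender $G$ has critical point $\kappa$, and
\[ x\in i_G(A)\iff x\in A^*\qquad(x\in D(\bar Q)). \]

\claim{4} The passive part of $\bar Q$ is $W|\gamma$, for a successor cardinal $\gamma$ of $W$.

\medskip\pf We have seen this for types I and II. For type III, $D(\bar Q)=W|\bar\nu$, where $i''\bar\nu$ is cofinal in $\nu$. As $\nu$ is a cardinal of $W'$, $\bar\nu$ is a cardinal of $W$.

By Claim 2, if $h\colon W|\kappa\to W|\kappa$ is in $W$, then $h^*$ is a total function on $W$. The rule $l(i_G(h)(x))=h^*(x)$, for $x\in W|\bar\nu$, defines a $\Sigma_0$-elementary map $l\colon i_G(W|\kappa)\to W$ which is the identity on $W|\bar\nu$. Let $S\lhd\bar Q$ be passive, of height above $\bar\nu$, with $\rho_\omega(S)=\bar\nu$. If $l(\bar\nu)=\bar\nu$, then $S=l(S)$ by soundness. Otherwise $S\lhd l(S)$, because $W$ condenses. Such levels $S$ are cofinal in $\bar Q$, so the passive part of $\bar Q$ is $W\|\gamma$ for some $\gamma\le(\bar\nu^+)^W$.

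Suppose $\gamma<(\bar\nu^+)^W$. The sets $A^*\cap W|\bar\nu=i_G(A)\cap W|\bar\nu$ all lie in $W\|\gamma$, so they occur in one sequence $Z=(Z_\beta:\beta<\bar\nu)\in W$. Every subset of $\nu$ in $W'$ belongs to $\Ult(W',E)$. It therefore has the form $\{x<\nu:(a,x)\in j(i(A))\}$, with $a\in W'|\nu$ and $A\in W$. By Claim 2, it has the form
\[ \{x<\nu:(a,x)\in i(Z)_\beta\},\qquad a\in W'|\nu,\ \beta<\nu. \]
So $W'$ has only $\nu$ many subsets of $\nu$, which is absurd. \done{Claim 4}

By Claim 2, $\bar Q$ is ordinal definable. It satisfies \ref{refl}(a), because $W$ condenses and has no Woodin cardinal.

To check \ref{refl}(b), let $s\colon\omega\to D(\bar Q)$ and $\mathcal{A}=\{A_p:p<\omega\}$ be given. Put $t=\tp(s)$ and $I=\{(n,p):s(n)\in A_p^*\}$. Then $s$ witnesses the statement
\[ \exists\bar s\colon\omega\to W\ \bigl(\tp(\bar s)=t\ \wedge\ \forall n,p\ (\bar s(n)\in A_p^*\leftrightarrow(n,p)\in I)\bigr). \]
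Its parameters are $t$, $I$, and a sequence of parameters defining the classes $A_p^*$. All of these lie in $V_\kappa$, since $\mathrm{cf}(\kappa)>\omega$. So there is a witness $\bar s\in V_\kappa$. It maps into $W|\kappa$, and $A_p^*\cap V_\kappa=A_p$, so $\bar s$ is as required.

Thus $W|\gamma$ is the passive part of an ordinal definable reflecting premouse. The construction of $K^c$ therefore adds an extender whenever $M_\xi=W|\gamma$, contrary to (C2). \done{\ref{univ}}

Theorem \ref{main} follows from \ref{branch}, \ref{standard} and \ref{univ}.

\section{Reflecting extenders and other certificates.}

The top extender of a reflecting premouse is $\omega$-complete. Given countably many pairs $(a,X)$ with $X\in F_a$, let $s$ list the sets $a$ and their elements. Then the map $\bar s$ of \ref{refl}(b) witnesses completeness. So \ref{refl}, like the strong $\omega$-closure of \cite[\S 3]{Sch} and the robustness of \cite{RE}, asks for a witness to $\omega$-completeness which preserves additional structure.

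Robustness measures that structure in a Chang model. We use $V_{\tau(s)}$, so that agreement of traces puts $\bar s$ into the earlier world, with no closure assumption on worlds. We do not assert an implication between these conditions.

Ordinal definability plays no part in \ref{branch}. Its purpose is to make $K^c$ a definable class without proving that the next extender is unique, which is the other customary use of bicephali.

\end{document}
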